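\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{klemma}[theorem]{Key Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cont}{\mathfrak c}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cat}{{}^\frown}
\newcommand{\setm}{\setminus}
\newcommand{\seq}[1]{\langle #1\rangle}

\title[First countable pseudocompact spaces]{First countable pseudocompact spaces\\ that are not countably compact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Juh\'asz, Soukup and Szentmikl\'ossy constructed from $\mathfrak s=\cont$ a first countable pseudocompact space in which no non-empty regular closed set has a dense, relatively countably compact subset. We remove the hypothesis and determine the possible sizes: in ZFC, such a space of cardinality $\kappa$ exists iff $\kappa\ge\cont$. The same holds for first countable spaces that have a dense, relatively countably compact subset but no non-empty countably compact regular closed set. This answers three of their problems.

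We also treat the two questions of van Douwen that motivated their work.
\begin{enumerate}[(1)]
\item If $\bb<\aleph_\omega$, or if there is no inner model with a measurable cardinal, then there is a locally compact, first countable, pseudocompact space of countable extent that is not countably compact.
\item Relative to a measurable cardinal, it is consistent that $\bb<\cont$ and all first countable pseudocompact spaces of size less than $\cont$ are countably compact.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

Pseudocompactness goes back to Hewitt \cite{He}, and several properties lie between it and countable compactness (CC). A set $D\subset X$ is \emph{relatively countably compact} if each infinite subset of $D$ accumulates somewhere in $X$. Following Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSS}, we call $X$ \emph{DCC} if it has a dense countably compact subspace, and \emph{DRC} if it has a dense relatively countably compact subset. A space is \emph{selectively pseudocompact} (SP) \cite{DS} if from any sequence of non-empty open sets one can select a sequence of points with an accumulation point. Then
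\[
\text{CC}\ \Rightarrow\ \text{DCC}\ \Rightarrow\ \text{DRC}\ \Rightarrow\ \text{SP}\ \Rightarrow\ \text{pseudocompact}.
\]
For first countable spaces the first and the last arrows reverse. The middle two do not, as a $\Psi$-space and a space of Berner \cite{Be} show. Both of these examples, however, have many compact open subsets.

A space is \emph{R-hereditarily $Q$} if all its non-empty regular closed subspaces have the property $Q$. In \cite{JSS} an R-hereditarily ``DRC but $\neg$DCC'' space is obtained from CH, and a first countable R-hereditarily ``SP but $\neg$DRC'' space of size $\cont$ from $\mathfrak s=\cont$. Problems 5.4--5.6 of that paper ask whether an example of the first kind exists in ZFC, whether it can be first countable, and whether there are arbitrarily large examples of either kind. Our first theorem answers all three.

\begin{theorem}\label{tm:sizes}
For a cardinal $\kappa>0$ the following are equivalent.
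\begin{enumerate}[(1)]
\item $\kappa\ge\cont$.
\item There is a first countable, R-hereditarily ``DRC but $\neg$DCC'' space of cardinality $\kappa$.
\item There is a first countable, R-hereditarily ``SP but $\neg$DRC'' space of cardinality $\kappa$.
\end{enumerate}
The spaces can be chosen 0-dimensional and, if $\kappa^\omega=\kappa$, with $\Delta(X)=\kappa$.
\end{theorem}

For mere existence, countable powers of the two examples above would do, because every non-empty open subset of a countable power projects onto some factor. The spaces we construct have much stronger properties. In the one behind (2), all countably compact subspaces are countable (Theorem \ref{tm:drc}). The one behind (3) is described in the next theorem. Its case $\kappa=\cont$ gives in ZFC the conclusions of \cite[Theorem 3.1]{JSS}, proved there from $\mathfrak s=\cont$, and of \cite[Corollary 3.2]{JSS}, proved there from CH, with $\cont$ in place of $\omega_1$.

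\begin{theorem}\label{tm:left}
For each infinite cardinal $\kappa=\kappa^\omega$ there is a crowded, 0-dimensional, pseudocompact space $X$ with a point-countable base such that
\begin{enumerate}[(1)]
\item $X$ is left separated in type $\kappa$ and $\Delta(X)=\kappa$,
\item every subset of size less than $\kappa$ is nowhere dense,
\item a subset of $X$ is relatively countably compact iff its closure is countable and compact.
\end{enumerate}
\end{theorem}

Non-compact pseudocompact spaces with a point-countable base were first built in ZFC by Shakhmatov \cite{Sha}; see also Watson \cite{Wa}. Our construction is of the same general kind, and we claim no novelty for the device of marking each new limit point with a fresh label.

\medskip

The work in \cite{JSS} grew out of two questions of van Douwen \cite[Questions 12.5 and 12.6]{vD} on first countable spaces that are pseudocompact but not countably compact (P-NC). One of them asks whether ZFC provides such a space with countable extent, preferably a separable and locally compact one; see also \cite{Pe}. Examples were known from $\bb=\omega_1$ (Nyikos) and from $\bb=\cont$ (van Douwen), and \cite{JSS} adds one with countable spread under CH. As far as we know, nothing was known when $\omega_1<\bb<\cont$. In Section \ref{sc:extent} we prove the following.

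\begin{theorem}\label{tm:extent}
Assume that $\bb<\aleph_\omega$, or that there is no inner model with a measurable cardinal. Then there is a locally compact, first countable, 0-dimensional P-NC space with countable extent.
\end{theorem}

This falls short of a ZFC solution, and our space is not separable. It does show that a negative answer requires both $\aleph_\omega<\bb<\cont$ and large cardinals.

The other question concerns the least size of a first countable P-NC space, which lies between $\bb$ and $\mathfrak a$. Problem 5.2 of \cite{JSS} asks whether ZFC gives a regular feebly compact example of size $\bb$. In Section \ref{sc:size} we use Shelah's ultrapowers of forcing notions \cite{Sh} to show that it does not, provided that a measurable cardinal is consistent.

\begin{theorem}\label{tm:b}
If a measurable cardinal is consistent, then it is consistent that $\bb<\cont$ and every regular, first countable, feebly compact space of cardinality less than $\cont$ is countably compact.
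\end{theorem}

\subsection*{Notions and notations}

Spaces are Tychonoff unless we only call them regular (which includes $T_1$). A point is an \emph{accumulation point} of a sequence of sets if each of its neighborhoods meets infinitely many terms. A space is \emph{feebly compact} if every sequence of non-empty open sets has an accumulation point. For Tychonoff spaces this is the same as pseudocompactness. Feeble compactness, SP, DRC and DCC all pass to regular closed subspaces.

We write $\Delta(X)$ for the least size of a non-empty open subset of $X$. A space has \emph{countable extent} if its closed discrete subsets are countable, and it is \emph{$\omega$-bounded} if its countable subsets have compact closures. ``Almost all'' means ``all but finitely many''. We shall use the following well-known fact twice.

\begin{fact}\label{f:cantor}
If $X$ is regular and feebly compact, and some non-empty open subset of $X$ contains no isolated point, then $|X|\ge\cont$.
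\end{fact}

\begin{proof}
Inside that open set choose non-empty open sets $U_s$, $s\in2^{<\omega}$, such that $U_{s\cat0}$ and $U_{s\cat1}$ are subsets of $U_s$ with disjoint closures. By feeble compactness the pairwise disjoint sets $\bigcap_n\overline{U_{x\restriction n}}$, $x\in2^\omega$, are non-empty.
\end{proof}

\section{First countable DRC but $\neg$DCC spaces}\label{sc:drc}

The example of this section has only small countably compact subspaces.

\begin{theorem}\label{tm:drc}
There is a first countable, 0-dimensional space $X$ such that
\begin{enumerate}[(a)]
\item $|X|=\Delta(X)=\cont$,
\item $X$ has a countable, dense, relatively countably compact subset,
\item every countably compact subspace of $X$ is countable.
\end{enumerate}
\end{theorem}

To change the size of an example we use the next lemma.

\begin{lemma}\label{lm:product}
Let $E$ be a first countable, 0-dimensional space of size $\cont$ that is R-hereditarily ``DRC but $\neg$DCC'', or R-hereditarily ``SP but $\neg$DRC''. Then for each $\kappa\ge\cont$ there is a first countable, 0-dimensional space $X$ of size $\kappa$ with the same property. If $\kappa^\omega=\kappa$, we can have $\Delta(X)=\kappa$.
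\end{lemma}

\begin{proof}
The subspace $\{\alpha\le\kappa:\cf\alpha\le\omega\}$ of $\kappa+1$ is first countable, 0-dimensional and sequentially compact, and so is its countable power. Let $L$ be this power if $\kappa^\omega=\kappa$, and the subspace itself otherwise. Then $|L|=\kappa$, and $\Delta(L)=\kappa$ in the former case. Put $X=E\times L$.

As $L$ is sequentially compact, we can always pass to a subsequence along which the second coordinates converge. Hence $D\times L$ is relatively countably compact in $X$ whenever $D$ is relatively countably compact in $E$, and $X$ is SP whenever $E$ is.

A non-empty regular closed set $H\subset X$ contains a non-empty clopen box $U\times V$. Both DCC and DRC are preserved by clopen subspaces and by continuous images. So if $H$ had one of these properties, the clopen set $U\subset E$ would have it too.
\end{proof}

\begin{proof}[Proof of (1)$\Leftrightarrow$(2) in Theorem \ref{tm:sizes} from Theorem \ref{tm:drc}]
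In the space of Theorem \ref{tm:drc}, every non-empty regular closed set is DRC by (b). By (a) and (c) it is not countably compact, so by first countability it is not DCC. Now apply Lemma \ref{lm:product}. Conversely, a space as in (2) has no isolated points, so Fact \ref{f:cantor} gives $\kappa\ge\cont$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:drc}]
The space is a resolution of the Cantor set, in the spirit of Fedorchuk. Fix a countable dense set $Q\subset2^\omega$. For distinct $x,y\in2^\omega$ let $\delta(x,y)=\min\{n:x(n)\ne y(n)\}$. List the non-empty perfect subsets of $2^\omega$ as $\{P_\alpha:\alpha<\cont\}$, and pick pairwise distinct points $x_\alpha\in P_\alpha\setm Q$. The set
\[
J_\alpha=\{\delta(x_\alpha,y):y\in P_\alpha\setm\{x_\alpha\}\}
\]
is infinite. Let $\mc A_{x_\alpha}$ be a maximal almost disjoint family on $\omega$ with infinitely many members contained in $J_\alpha$. For all other $x\in2^\omega$ put $\mc A_x=\{\omega\}$.

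Let $X=\{\seq{x,A}:x\in2^\omega,\ A\in\mc A_x\}$, and let $\pi:X\to2^\omega$ be the projection. The basic neighborhoods of $\seq{x,A}$ are
\[
U(x,A,k)=\{\seq{x,A}\}\cup\pi^{-1}\{y\ne x:\delta(x,y)\in A\setm k\},\qquad k<\omega.
\]
Consider a point $\seq{y,B}\ne\seq{x,A}$. If $y\ne x$ and $l>\delta(x,y)$, then $U(y,B,l)$ is contained in or disjoint from $U(x,A,k)$, according as $\seq{y,B}$ belongs to that set or not. If $y=x$ and $A\cap B\subset l$, then the two sets are disjoint. So we have defined a first countable $T_1$ topology in which each $U(x,A,k)$ is clopen. The map $\pi$ is continuous, and its fibers are closed discrete.

Every non-empty open set contains the $\pi$-preimage of a non-empty open set. This gives (a), and shows that the countable set $S=\pi^{-1}Q$ is dense. An infinite subset of $S$ contains points $p_i$ whose projections converge non-trivially to some $x$. The infinite set $\{\delta(x,\pi(p_i)):i<\omega\}$ meets some $A\in\mc A_x$ in an infinite set, and then $\seq{x,A}$ is an accumulation point of the $p_i$. This proves (b).

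Let $Y\subset X$ be countably compact. Then $Y$ meets each fiber in a finite set, and $\pi[Y]$ is compact. If $Y$ is uncountable, $\pi[Y]$ therefore contains some $P_\alpha$. For $n\in J_\alpha$ choose $y_n\in Y$ with $\delta(x_\alpha,\pi(y_n))=n$. Whenever $A\in\mc A_{x_\alpha}$ and $A\subset J_\alpha$, the sequence $\seq{y_n:n\in A}$ converges to $\seq{x_\alpha,A}$, so this point is in $Y$. Thus $Y$ meets the fiber over $x_\alpha$ in an infinite set, a contradiction. This proves (c).
\end{proof}

\section{Pseudocompact spaces with only countable\\ relatively countably compact subsets}\label{sc:left}

The construction in \cite{JSS} enlarges the space step by step. It needs $\mathfrak s=\cont$ to find a subsequence that is not split by any earlier basic set. We work instead inside a fixed tree, where only countably many nodes can split a given sequence.

\begin{theorem}\label{tm:tree}
Let $\kappa=\kappa^\omega$ be infinite. There is a Hausdorff topology on a set $X\subset\kappa$, with decreasing clopen neighborhood bases $\{B(\xi,k):k<\omega\}$ at the points $\xi\in X$, such that
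\begin{enumerate}[(a)]
\item $X$ is pseudocompact and $|X|=\Delta(X)=\kappa$,
\item $\xi=\min B(\xi,0)$ for each $\xi\in X$,
\item $M(\xi)=\{\eta\in X:\xi\in B(\eta,0)\}$ is countable for each $\xi\in X$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{tm:left} from Theorem \ref{tm:tree}]
The base is point-countable by (c), and (1) follows from (a) and (b). For $A\subset X$ write $M(A)=\bigcup_{\xi\in A}M(\xi)$. Then $\overline A\subset M(A)$, so $|\overline A|\le|A|+\omega$, which gives (2).

Only the forward direction of (3) needs proof. We use a Mi\v s\v cenko-type closing-off argument. Suppose that $A$ is relatively countably compact and uncountable. Closing off in $\omega$ steps, we find a countably infinite $C\subset A$ with the following property: if finitely many sets $B(\eta,k)$ with $\eta\in M(C)$ fail to cover $A$, then they fail to cover $C$.

Pick $a\in A\setm M(C)$. For each $\eta\in M(C)$ choose a set $B(\eta,k)$ missing $a$, and list the chosen sets as $V_0,V_1,\dots$. They cover $\overline C$, and we can pick $c_i\in C\setm(V_0\cup\dots\cup V_i)$ for each $i$. Then $\{c_i:i<\omega\}$ is an infinite subset of $A$ without accumulation points, a contradiction.

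So every relatively countably compact set $A$ is countable, and so is $\overline A$. Being Lindel\"of and pseudocompact, $\overline A$ is compact.
\end{proof}

\begin{proof}[Proof of (1)$\Leftrightarrow$(3) in Theorem \ref{tm:sizes} from Theorem \ref{tm:left}]
Apply Theorem \ref{tm:left} to $\cont$. The space is first countable and pseudocompact, hence SP. Its relatively countably compact subsets are nowhere dense, so no non-empty regular closed set is DRC. Now use Lemma \ref{lm:product}. The converse again follows from Fact \ref{f:cantor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:tree}]
Call the elements of $\kappa^{<\omega}$ \emph{nodes}. A sequence $\seq{s_n:n<\omega}$ of distinct nodes is \emph{stable} if each node is an initial segment either of almost all $s_n$ or of only finitely many. Only countably many nodes are initial segments of some $s_n$. So, by diagonalization, every sequence of distinct nodes has a stable subsequence.

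List the stable sequences as $\seq{s^\xi_n:n<\omega}$, $\xi<\kappa$, each one $\kappa$ times. We say that $\eta<\kappa$ \emph{catches} a sequence $\seq{s_n:n<\omega}$ if, for infinitely many $m$, the node
\[
t^\eta_m=s^\eta_m\cat\eta
\]
is an initial segment of some $s_n$. Define $X$ by recursion: $\xi\in X$ iff all entries of all the $s^\xi_n$ are less than $\xi$, and no $\eta\in X\cap\xi$ catches $\seq{s^\xi_n:n<\omega}$. The following properties hold.
\begin{enumerate}[(P1)]
\item For $\xi\in X$, the nodes $t^\xi_n$ are pairwise incomparable and form a stable sequence.
\item If $\eta<\xi$ are in $X$, then almost all $t^\eta_m$ are incomparable with every $t^\xi_n$.
\item Each stable sequence is caught by some $\eta\in X$, or equals $\seq{s^\xi_n:n<\omega}$ for some $\xi\in X$.
\end{enumerate}
Indeed, (P1) holds because $\xi$ occurs in $t^\xi_n$ only as the last entry. For (P2), note that $\xi$ does not occur in $t^\eta_m$, so comparability with $t^\xi_n$ means $t^\eta_m\subset s^\xi_n$. For (P3), use $\cf\kappa>\omega$ to find an index of the sequence above all its entries.

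For a node $s$, and for $\xi\in X$ and $k<\omega$, put
\[
[s]=\{\zeta\in X:s\subset t^\zeta_n\text{ for almost all }n\},\qquad
B(\xi,k)=\{\xi\}\cup\bigcup_{n\ge k}[t^\xi_n].
\]
Clearly $s\subset t$ implies $[t]\subset[s]$, and $[s]\cap[t]=\emptyset$ for incomparable $s,t$.

If $\zeta\in[s]$, then $s\subset s^\zeta_n$ for some $n$, so all entries of $s$ are less than $\zeta$. This gives (b). If $\xi\in B(\eta,0)$, then $\eta$ occurs in some $t^\xi_n$, and this gives (c).

\begin{claim}
The sets $B(\xi,k)$ are clopen neighborhood bases of a Hausdorff topology, in which each $[s]$ is clopen.
\end{claim}

\begin{proof}
If $\xi\in[s]$, then $B(\xi,k)\subset[s]$ for large $k$. If $\xi\notin[s]$, then by (P1) only finitely many $t^\xi_n$ extend $s$ and at most one is an initial segment of $s$. So $B(\xi,k)\cap[s]=\emptyset$ for large $k$. It follows that the $B(\xi,k)$ are open neighborhood bases of a topology in which each $[s]$ is clopen.

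If $\eta<\xi$ are in $X$, then (P2) and (b) give an $l$ with $B(\eta,l)\cap B(\xi,0)=\emptyset$. So the topology is Hausdorff.

Finally let $\zeta\notin B(\xi,k)$. Take $l\ge k$ such that $\zeta$ is not in the closure of $B(\xi,l)$. The rest of $B(\xi,k)$ is the closed set $\bigcup_{k\le n<l}[t^\xi_n]$, which misses $\zeta$. Hence $B(\xi,k)$ is closed.
\end{proof}

\begin{claim}
The sets $[s]$ are non-empty and form a $\pi$-base, and $\Delta(X)=\kappa$.
\end{claim}

\begin{proof}
Let $s_n$ be $s$ followed by $n$ zeros. This sequence is stable. Its terms form a chain, so by (P1) no $\eta\in X$ catches it. By (P3) it equals $\seq{s^\xi_n:n<\omega}$ for some $\xi\in X$, and then $\xi\in[s]$. Every non-empty open set contains some $[s]$, and hence the disjoint non-empty sets $[s\cat\alpha]$, $\alpha<\kappa$.
\end{proof}

It remains to check that $X$ is pseudocompact. Given non-empty open sets $U_n$, choose nodes $s_n$ of strictly increasing length with $[s_n]\subset U_n$. We may assume that $\seq{s_n:n<\omega}$ is stable, and we apply (P3).

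Suppose that $\eta\in X$ catches the sequence. Each $s_n$ extends at most one $t^\eta_m$, so every $B(\eta,k)$ contains $[s_n]$ for infinitely many $n$. Suppose instead that $s_n=s^\xi_n$ for all $n$, where $\xi\in X$. Then $[t^\xi_n]\subset U_n\cap B(\xi,k)$ for $n\ge k$. In both cases $\seq{U_n:n<\omega}$ has an accumulation point.
\end{proof}

\section{A P-NC space with countable extent}\label{sc:extent}

A family $\mc K$ of countable subsets of a set $I$ is a \emph{cofinal Kurepa family} on $I$ if, for every countable $C\subset I$, some member of $\mc K$ contains $C$, and $\{K\cap C:K\in\mc K\}$ is countable.

\begin{theorem}\label{tm:kurepa}
If there is a cofinal Kurepa family on $\bb$, then there is a locally compact, first countable, 0-dimensional P-NC space that is the union of a $\sigma$-compact subspace and an $\omega$-bounded subspace.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{tm:extent} from Theorem \ref{tm:kurepa}]
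Cofinal Kurepa families exist on each $\omega_n$ in ZFC. They exist on every set if $\square_\mu$ and $\cf([\mu]^\omega,\subset)=\mu^+$ hold for all singular $\mu$ of countable cofinality. Both results are in \cite[Chapter 7]{To}. By the Dodd--Jensen covering lemma, the latter hypothesis holds when there is no inner model with a measurable cardinal; see also \cite{Br}. So Theorem \ref{tm:kurepa} applies. A closed discrete set meets the $\sigma$-compact part in a countable set and the $\omega$-bounded part in a finite set.
\end{proof}

Cofinal Kurepa families are closely tied to the splendid spaces of Juh\'asz, Nagy and Weiss \cite{JNW}, as Nyikos \cite{Ny} showed. The recursion below is of the kind used to build coherent families of functions \cite{Ko,To}. We combine it with the fresh labels of the previous section.

We need some preparation. Let $\mc K_0$ be a cofinal Kurepa family on $\bb$, and let $\lambda=|\mc K_0|$. Then $\bb\le\lambda\le\bb^\omega=\cont$. Put
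\[
I=\mc K_0,\qquad \mc K=\big\{\{L\in\mc K_0:L\subset K\}:K\in\mc K_0\big\}.
\]
The intersection of the members of $\mc K$ given by $K$ and $K'$ depends only on $K\cap K'$. Thus $|I|=|\mc K|=\lambda$, the members of $\mc K$ are countable, each countable subset of $I$ is contained in one of them, and
\begin{equation}\label{eq:traces}
\{K\cap K':K'\in\mc K\}\text{ is countable for each }K\in\mc K.
\end{equation}

\begin{definition}
In this section a \emph{node} is a pair $\seq{n,s}$, where $n<\omega$ and $s\in I^{<\omega}$ is non-empty. We call $n$ its \emph{column}. The node $\seq{n,t}$ \emph{extends} $\seq{n,s}$ if $s\subset t$. For $K\subset I$ let $N(K)$ be the set of nodes $\seq{n,s}$ with $s\in K^{<\omega}$. A set of nodes is \emph{thin} if it has finitely many elements in each column.
\end{definition}

For sets of nodes, $=^*$ and $\subset^*$ mean equality and inclusion modulo finite sets. Note that $N(K)\cap N(K')=N(K\cap K')$.

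\begin{klemma}\label{lm:key}
There are $K_\xi\in\mc K$ and thin sets $G_\xi\subset N(K_\xi)$, for $\xi<\lambda$, such that
\begin{enumerate}[(a)]
\item $G_\xi\cap N(K_\eta)=^*G_\eta\cap N(K_\xi)$ for all $\xi,\eta<\lambda$,
\item every countable subset of $I$ is contained in some $K_\xi$,
\item for each infinite thin set $H$ there is a $\xi$ such that infinitely many members of $H$ have an extension in $G_\xi$.
\end{enumerate}
\end{klemma}

\begin{proof}
Fix an unbounded family $\mc F\subset\omega^\omega$ of $\bb$ increasing functions, and an injection $e_L:N(L)\to\omega$ for each $L\in\mc K$. List $\mc K\times\mc F$ as $\{\seq{L_\xi,f_\xi}:\xi<\lambda\}$.

At stage $\xi$ pick $\tau\in I\setm\bigcup_{\eta<\xi}K_\eta$, and choose $K_\xi\in\mc K$ containing $L_\xi\cup\{\tau\}$. This ensures (b). The set
\[
F_\xi=\{\seq{n,s\cat\tau}:\seq{n,s}\in N(L_\xi),\ e_{L_\xi}(n,s)\le f_\xi(n)\}
\]
is a thin subset of $N(K_\xi)$, and it misses $N(K_\eta)$ for all $\eta<\xi$. Put $G_0=F_0$.

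For $\xi>0$, use \eqref{eq:traces} to choose $\eta_j<\xi$, $j<\omega$, such that every $K_\xi\cap K_\eta$ with $\eta<\xi$ equals some $K_\xi\cap K_{\eta_j}$. By the inductive hypothesis there are $m_0<m_1<\dots$ such that, whenever $i<j$, the sets $G_{\eta_i}\cap N(K_{\eta_j})$ and $G_{\eta_j}\cap N(K_{\eta_i})$ agree in all columns $n\ge m_j$. Define
\[
G_\xi=F_\xi\cup\bigcup_{j<\omega}\{\seq{n,s}\in G_{\eta_j}\cap N(K_\xi):n\ge m_j\}.
\]
This set is thin, because $m_j\to\infty$.

We first check (a) for $\eta=\eta_i$. Clearly $G_{\eta_i}\cap N(K_\xi)\subset^*G_\xi\cap N(K_{\eta_i})$. Conversely, a node $u\in G_\xi\cap N(K_{\eta_i})$ is not in $F_\xi$. So for some $j$ it lies in $G_{\eta_j}\cap N(K_{\eta_i})$ and in a column $n\ge m_j$. If $j>i$, then $u\in G_{\eta_i}$ by the choice of $m_j$. For each of the finitely many $j\le i$, almost all such $u$ are in $G_{\eta_i}$ by the inductive hypothesis.

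For an arbitrary $\eta<\xi$, take $i$ with $K_\xi\cap K_\eta=K_\xi\cap K_{\eta_i}$, and let $N=N(K_\xi\cap K_\eta)$. By the case just treated, and by (a) for $\eta$ and $\eta_i$,
\[
G_\xi\cap N(K_\eta)=G_\xi\cap N=^*G_{\eta_i}\cap N=^*G_\eta\cap N=G_\eta\cap N(K_\xi).
\]

To prove (c), take $L\in\mc K$ with $H\subset N(L)$. For each $m$ choose $u_m\in H$ in some column $n_m\ge m$. There is an $f\in\mc F$ such that
\[
e_L(u_m)\le f(m)\le f(n_m)
\]
for infinitely many $m$. If $\seq{L_\xi,f_\xi}=\seq{L,f}$, then each of these $u_m$ has an extension in $F_\xi$. They form an infinite set, as $n_m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:kurepa}]
Since $\lambda\le\cont$, there is a compact, first countable, 0-dimensional space $A$ whose set of isolated points is $I$ and is dense. For example, in the Alexandroff duplicate of $2^\omega$, keep all the non-isolated points and the isolated copies of a dense set of size $\lambda$.

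Let $Y=\omega\times A^\omega$, with \emph{columns} $Y_n=\{n\}\times A^\omega$. The compact open sets
\[
[n,s]=\{\seq{n,y}\in Y:s\subset y\},
\]
where $\seq{n,s}$ is a node, form a $\pi$-base of $Y$. Two of them meet only if one of the nodes extends the other. For thin $G$ the set $W(G)=\bigcup\{[n,s]:\seq{n,s}\in G\}$ is clopen in $Y$. Put $W_\xi=W(G_\xi)$. For subsets of $Y$, let $=^*$ and $\subset^*$ mean equality and inclusion outside finitely many columns.

\begin{claim}\label{cl:meet}
$W_\xi\cap W_\eta=^*W(G_\xi\cap N(K_\eta))$ for all $\xi,\eta<\lambda$.
\end{claim}

\begin{proof}
Work in a column where the two sides of \ref{lm:key}(a) agree. There $G_\xi\cap N(K_\eta)\subset G_\xi\cap G_\eta$, which gives one inclusion. A point of $W_\xi\cap W_\eta$ lies in the sets given by two comparable nodes $u\in G_\xi$ and $v\in G_\eta$. The shorter node belongs to $N(K_\xi)\cap N(K_\eta)$. Whichever of the two it is, it therefore belongs to $G_\xi\cap N(K_\eta)$.
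\end{proof}

If $K_\eta\subset K_\xi$, then $G_\eta\subset^*G_\xi$ by \ref{lm:key}(a). So \ref{lm:key}(b) gives:
\begin{equation}\label{eq:directed}
\text{for each countable $C\subset\lambda$ there is a $\xi$ with $W_\eta\subset^*W_\xi$ for all $\eta\in C$.}
\end{equation}

Let $\mc B$ be the ring of sets generated by the compact open subsets of $Y$ and the sets $W_\xi$. Let $X$ be its Stone space, that is, the space of ultrafilters of $\mc B$. The sets $\widehat B=\{x\in X:B\in x\}$, $B\in\mc B$, form a base of compact open sets. Thus $X$ is locally compact and 0-dimensional.

The members of $\mc B$ below $Y_n$ are exactly the clopen subsets of the compact space $Y_n$, so we may identify $\widehat{Y_n}$ with $Y_n$. Then $Y$ is a dense, open, $\sigma$-compact subspace of $X$, and $\widehat B\cap Y=B$. Put $Z=X\setm Y$. If $B\subset^*B'$, then $\widehat B\cap Z\subset\widehat{B'}$.

The sets $\widehat{W_\xi}$ cover $Z$. By \eqref{eq:directed}, each countable subset of $Z$ lies in one of the compact sets $\widehat{W_\xi}\cap Z$. Hence $Z$ is $\omega$-bounded.

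\begin{claim}
$X$ is first countable.
\end{claim}

\begin{proof}
We only have to consider a point $z\in Z$, say $z\in\widehat{W_\xi}$. Let $\mc C$ be the ring generated by $W_\xi$, the sets $W_\xi\cap Y_n$ for $n<\omega$, and the sets $W(G_\xi\cap N(K_\eta))$ for $\eta<\lambda$. By Claim \ref{cl:meet}, $\mc C\subset\mc B$. The set $G_\xi\cap N(K_\eta)$ depends only on $K_\xi\cap K_\eta$, so $\mc C$ is countable by \eqref{eq:traces}.

For each $B\in\mc B$ there is a $C\in\mc C$ with $B\cap W_\xi=^*C$. Indeed, this holds for the generators by Claim \ref{cl:meet}, and it is preserved by the ring operations. Removing finitely many columns from $C$, we get $C'\in\mc C$ with $C'\subset B$ and $C'=^*B\cap W_\xi$. If $z\in\widehat B$, then $z\in\widehat{C'}\subset\widehat B$.
\end{proof}

To see that $X$ is not countably compact, fix $y\in A^\omega$ with $y(0)\notin I$. The infinite set $\{\seq{n,y}:n<\omega\}$ has one point in each column and misses every $\widehat{W_\xi}$. So it is closed discrete in $X$.

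Finally, let $U_i$, $i<\omega$, be non-empty open subsets of $X$, and choose nodes with $[n_i,s_i]\subset U_i$. If the $n_i$ take some value $n$ infinitely often, then infinitely many $U_i$ meet the compact set $Y_n$. Otherwise the chosen nodes form an infinite thin set. Then, by \ref{lm:key}(c), infinitely many $U_i$ meet one compact set $\widehat{W_\xi}$. In both cases the sequence has an accumulation point, so $X$ is pseudocompact.
\end{proof}

\section{The least size of a first countable P-NC space}\label{sc:size}

Theorem \ref{tm:b} follows from the next result, because a measurable cardinal is consistent with GCH if it is consistent at all.

\begin{theorem}\label{tm:forcing}
Assume GCH, and let $\kappa$ be measurable. In some ccc extension, $\bb=\kappa^+$, $\cont=\kappa^{++}$, and every regular, first countable, feebly compact space of size at most $\kappa^+$ is countably compact.
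\end{theorem}

We first isolate the combinatorial object that has to be destroyed.

\begin{definition}
A \emph{germ} is a decreasing sequence $a=\seq{a(k):k<\omega}$ of infinite subsets of $\omega$. Germs $a$ and $b$ are \emph{orthogonal} if $a(k)\cap b(k)$ is finite for some $k$. A family of pairwise orthogonal germs is \emph{maximal} if no germ is orthogonal to all its members.
\end{definition}

\begin{lemma}\label{lm:germs}
Let $X$ be regular, first countable and feebly compact, but not countably compact. If $|X|<\cont$, then there is a maximal family of pairwise orthogonal germs whose size $\nu$ satisfies $\bb\le\nu\le|X|$.
\end{lemma}

\begin{proof}
By Fact \ref{f:cantor} the isolated points are dense. So there is a countable set $S$ of isolated points whose closure contains an infinite closed discrete set. The regular closed set $\overline S$ is feebly compact but not countably compact. By \cite[12.5]{vD}, regular, first countable, feebly compact spaces of size less than $\bb$ are countably compact. Hence $|\overline S|\ge\bb$.

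Identify $S$ with $\omega$. For $x\in\overline S\setm S$, let $a_x$ be the trace on $S$ of a decreasing neighborhood base at $x$. These germs are pairwise orthogonal, as $X$ is Hausdorff. Given any germ $a$, take an infinite $T\subset S$ almost contained in each $a(k)$. By feeble compactness $T$ has an accumulation point $x\in\overline S\setm S$, and then $a$ is not orthogonal to $a_x$.
\end{proof}

Let $j:V\to M$ be the ultrapower embedding given by a normal measure on $\kappa$, and let $\mu=\kappa^+$. Recall that $M$ is closed under $\kappa$-sequences and that $j[\mu]$ is cofinal in $j(\mu)$. The next lemma adapts the argument by which Shelah \cite{Sh} destroys maximal almost disjoint families.

\begin{lemma}\label{lm:ultra}
Let $P$ be a ccc poset. Then $j(P)$ is ccc and $j\restriction P$ is a complete embedding into it. Regarding $P$ as a subposet of $j(P)$, we have the following.
\begin{enumerate}[(1)]
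\item If $P$ forces that $\seq{\dot f_\xi:\xi<\mu}$ is $<^*$-increasing and unbounded in $\omega^\omega$, then so does $j(P)$.
\item If $P$ forces that $\seq{\dot a_\xi:\xi<\mu}$ is a sequence of pairwise orthogonal germs, then $j(P)$ adds a germ orthogonal to all of them.
\end{enumerate}
\end{lemma}

\begin{proof}
The poset $j(P)$ is ccc in $M$, and hence in $V$ by the closure of $M$. A maximal antichain $A$ of $P$ is countable, so $j[A]=j(A)$ is a maximal antichain of $j(P)$. For the same reason, $j$ sends a nice $P$-name for a real to the corresponding $j(P)$-name. All nice $j(P)$-names for reals lie in $M$, and arithmetical statements about them are forced in $M$ iff they are forced in $V$.

(1) Let $\dot g$ be a nice $j(P)$-name for an element of $\omega^\omega$. In $M$, the sequence $j(\seq{\dot f_\xi:\xi<\mu})$ is forced to be increasing and unbounded. By ccc there is an $\eta<j(\mu)$ such that $\dot g$ is forced to dominate none of its terms from the $\eta$th on. If $j(\xi)\ge\eta$, then $j(\dot f_\xi)$ is one of these terms.

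(2) Let $\dot a$ be the $\kappa$th term of $j(\seq{\dot a_\xi:\xi<\mu})$. For each $\xi<\mu$ we have $\kappa\ne j(\xi)$. So $\dot a$ is forced to be a germ orthogonal to the $j(\xi)$th term, which is $j(\dot a_\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:forcing}]
Let $\lambda=\kappa^{++}$. We define a chain $\seq{P_\alpha:\alpha\le\lambda}$ of ccc posets, each completely embedded in the later ones.
\begin{enumerate}[(i)]
\item $P_0$ is the finite support iteration of Hechler forcing of length $\mu$. It adds an unbounded $<^*$-increasing sequence $\seq{f_\xi:\xi<\mu}$ of increasing functions.
\item If $\alpha$ is even, then $P_{\alpha+1}=j(P_\alpha)$, with $P_\alpha$ identified with its image.
\item If $\alpha$ is odd, then $P_{\alpha+1}=P_\alpha*\dot Q_\alpha$. Here $\dot Q_\alpha$ is the usual $\sigma$-centered poset of size at most $\kappa$ that adds a function dominating a family $\dot F_\alpha\subset\omega^\omega$ of size at most $\kappa$.
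\item At limit stages we take unions.
\end{enumerate}
Up to forcing equivalence this is a finite support iteration of ccc posets, so every $P_\alpha$ is ccc. As $\mu^\kappa=\mu$, we have $|P_\alpha|\le\mu$ for $\alpha<\lambda$. By the usual bookkeeping we can arrange that every subset of $\omega^\omega$ of size at most $\kappa$ in the final model is some $F_\alpha$. Thus $\bb\ge\mu$ in the final model. Since $|P_\lambda|=\lambda$ and Cohen reals are added cofinally often, $\cont=\lambda$.

The sequence $\seq{f_\xi:\xi<\mu}$ stays unbounded. At even steps this is Lemma \ref{lm:ultra}(1). At odd steps it holds because $\mu$ is regular and $|Q_\alpha|<\mu$. At limit steps we use the standard preservation theorem: in a finite support ccc iteration, a $\sigma$-directed family of increasing functions that is unbounded at all stages below a limit is unbounded at that limit \cite[Section 6.5]{BJ}. Hence $\bb=\mu$.

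Suppose that in the final model some regular, first countable, feebly compact space of size at most $\mu$ is not countably compact. Lemma \ref{lm:germs} gives a maximal family $\{a_\xi:\xi<\mu\}$ of pairwise orthogonal germs. By ccc, this sequence belongs to the extension by $P_\alpha$ for some even $\alpha<\lambda$.

The poset $P_\alpha$ forces $\cont\ge\mu$, and hence that $\mu$-sequences of pairwise orthogonal germs exist. So, by mixing, our sequence has a $P_\alpha$-name that every condition forces to be such a sequence. By Lemma \ref{lm:ultra}(2), $P_{\alpha+1}$ adds a germ orthogonal to every $a_\xi$. This contradicts maximality.
\end{proof}

\section{Problems}

The hypothesis of Theorem \ref{tm:kurepa} can fail. Chang's conjecture $(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$ rules out cofinal Kurepa families on sets of size at least $\aleph_\omega$; see \cite{Ny,To}. The following case of van Douwen's question therefore remains.

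\begin{problem}
Is there a first countable P-NC space with countable extent when $\aleph_\omega<\bb<\cont$ and there is no cofinal Kurepa family on $\bb$?
\end{problem}

Our construction depends on having uncountably many disjoint open sets in each column.

\begin{problem}
Does $\bb<\aleph_\omega$ imply that there is a separable first countable P-NC space with countable extent?
\end{problem}

Shelah \cite{Sh} also proved the consistency of $\mathfrak d<\mathfrak a$ without large cardinals, by iterating along templates. This suggests our last question.

\begin{problem}
Can the measurable cardinal be removed from Theorem \ref{tm:b}? In particular, is it consistent that $\bb=\omega_2$ and every first countable P-NC space has size at least $\omega_3$?
\end{problem}

\end{document}
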